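\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\coh}{\operatorname{coh}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\dual}{\mathrm{D}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
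\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\ra}{\rightarrow}

\begin{document}
\sloppy

\title[Balanced cuts and iterated tilted algebras]{Balanced cuts of
cluster-tilted algebras and iterated tilted algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterated tilted algebras of global dimension at most two, of any type,
are shown to be the quotients of cluster-tilted algebras by the cuts which
satisfy two explicit combinatorial conditions. They are also recognized by
their arrows, their relations and their second Hochschild cohomology. With
higher cluster categories, the description by cuts extends to every global
dimension.
\end{abstract}

\maketitle

\section{Introduction and Results}

Throughout, $k$ is an algebraically closed field and $Q$ is a finite connected
quiver without oriented cycles. Cluster-tilted algebras of type $Q$ are the
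endomorphism algebras of the cluster-tilting objects in the cluster category
of $kQ$, see \cite{BMRRT}. By \cite{ABS} they are the relation extensions
$\Rr(B)=B\ltimes\Ext^2_B(\dual B,B)$ of the tilted algebras $B$. Barot,
Fern\'andez, Platzeck, Pratti and Trepode \cite{BFPPT} showed that, more
generally, each iterated tilted algebra $B$ with $\gldim B\leq 2$ has a split
extension which is cluster-tilted and has the quiver of $\Rr(B)$; see also
\cite{Am}. For Dynkin types they obtained a characterization
\cite[Thm.~1.3]{BFPPT}: among the algebras of global dimension at most two,
the iterated tilted ones are the quotients of cluster-tilted algebras by
\emph{admissible cuts}, which are sets containing one arrow of each oriented
chordless cycle. They found that this statement is false in type
$\widetilde{\mathbb A}_3$ \cite[Rem.~4.21]{BFPPT}, and left open whether,
outside the Dynkin case, $B$ is at least an admissible cut of $\Rr(B)$
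\cite[Rem.~4.15(a)]{BFPPT}.

Several further cases have been treated. Barot and Trepode \cite{BaT} studied
cuts of cluster-tilted algebras whose quiver has no multiple arrows and only
oriented chordless cycles, and obtained derived equivalences with hereditary
algebras in the Dynkin and extended Dynkin types. Amiot and Oppermann
\cite{AO} proved that an algebra of global dimension at most two whose
generalized cluster category is that of a tree is iterated tilted, and
they classified the algebras of cluster type $\widetilde{\mathbb A}$. For
general $Q$ their criterion requires one to find a sequence of graded mutations
leading to an acyclic quiver. The cuts which give tilted algebras were
described by means of local slices in \cite{BOW}.

Here we give a criterion which is valid for all types and is read directly
from the cut. Consider a quiver without loops or $2$-cycles. Chordless cycles
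will be taken in its underlying simple graph, so a \emph{side} of a cycle may
consist of several parallel arrows. We call a set of arrows $\Delta$ a
\emph{balanced cut} if
\begin{itemize}
\item[(B1)] with any arrow, $\Delta$ contains all arrows parallel to it;
\item[(B2)] each oriented chordless cycle has exactly one side in $\Delta$;
\item[(B3)] each non-oriented chordless cycle has as many clockwise as
counter-clockwise sides in $\Delta$.
\end{itemize}
Let $a_{ij}$ be the number of arrows $i\ra j$ not in $\Delta$, let $r_{ij}$ be
the number of arrows $j\ra i$ in $\Delta$, and put
$$
E_\Delta=I-(a_{ij})+(r_{ij}).
$$
We call $\Delta$ \emph{positive} if $E_\Delta$ has an inverse with
non-negative entries.

\begin{thm}\label{thm:cut}
An algebra $B$ is iterated tilted of type $Q$ with $\gldim B\leq 2$ if and
only if it is the quotient of a cluster-tilted algebra of type $Q$ by a
positive balanced cut.
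\end{thm}

There is no hypothesis on $Q$, and the bound on the global dimension of the
quotient is now part of the conclusion. The quotient does not depend on the
presentation of the cluster-tilted algebra. The theorem also holds for
weighted projective lines in place of $Q$, so it covers all piecewise
hereditary algebras of global dimension at most two. It gives an affirmative
answer to the question above, see Corollary~\ref{cor:question}.

The next result makes no reference to a cluster category. For an algebra $B$
with $\gldim B\leq 2$, let $\widetilde Q_B$ be obtained from the quiver of $B$
by adding an arrow $j\ra i$ for each relation from $i$ to $j$ in a minimal
system of relations. Let $\Delta_B$ be the set of these new arrows.

\begin{thm}\label{thm:recognition}
An algebra $B$ with $\gldim B\leq 2$ is iterated tilted of type $Q$ if and
only if
\begin{itemize}
\item[(i)] $\widetilde Q_B$ is mutation equivalent to $Q$,
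\item[(ii)] $\Delta_B$ is a balanced cut of $\widetilde Q_B$, and
\item[(iii)] the Hochschild cohomology group $\HH^2(B)$ is zero.
\end{itemize}
Moreover, $B\mapsto(\widetilde Q_B,\Delta_B)$ induces a bijection between the
isomorphism classes of such algebras and those of the pairs consisting of a
quiver in the mutation class of $Q$ and a positive balanced cut of it.
\end{thm}

Finally we remove the restriction on the global dimension. Fern\'andez, Pratti
and Trepode \cite{FPT} showed that an iterated tilted algebra of global
dimension at most $d$ gives rise to a cluster-tilting object in the
$d$-Calabi--Yau cluster category $\Cc_d$; see \cite{HaI} for a more general
statement. We determine which algebras are obtained from a given object. Cuts
now live on the coloured quiver, and positivity is replaced by a combinatorial
condition called \emph{flatness}, see Definitions~\ref{def:balanced}
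and~\ref{def:flat}.

\begin{thm}\label{thm:higher}
Let $d\geq2$. An algebra $B$ is iterated tilted of type $Q$ with
$\gldim B\leq d$ if and only if it is the quotient of $\End_{\Cc_d}(T)$, for a
cluster-tilting object $T$ of $\Cc_d$, by a flat balanced cut of the coloured
quiver of $T$.
\end{thm}

Since iterated tilted algebras have finite global dimension, this describes all
of them.

The proofs rest on a constraint on the degrees along a chordless cycle in an
exceptional collection, Theorem~\ref{thm:weight}. From it we deduce that the
balanced cuts parametrize the $d$-silting lifts of a cluster-tilting object to
the derived category, Theorem~\ref{thm:lifts}. It then remains to decide which
lifts are tilting complexes.

Conditions of the kind (B2), (B3) have appeared before. Condition (B3)
resembles the clock condition of \cite{AS}. Modulo two, they are the sign
conditions on Seven's admissible quasi-Cartan companions \cite{Se}. Over $\ZZ$
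they correspond to the conditions on winding numbers in the theory of
cyclically ordered quivers of Fomin and Neville \cite{FN}. In particular, the
existence of a balanced cut in a mutation-acyclic quiver is essentially
contained in Neville's paper \cite{N}, which also reports an independent
categorical proof by H.~Thomas. Our contribution is the description of the
algebras. To pass from one cut to another we use a one-vertex form of the
rolling of \cite{BFPPT}; its combinatorics is that of \cite{Pr} and of the
cut mutation in \cite{HeI}.

\section{Basic definitions and notations}

\subsection{Algebras and cycles}
Algebras are basic and finite-dimensional, modules are right modules, and
$\dual=\Hom_k(-,k)$. Paths are composed from right to left, so the arrows in
the quiver of an endomorphism algebra point in the direction of the morphisms.

A \emph{chordless cycle} $Z$ in a simple graph is a cyclic sequence of at least
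three distinct vertices, two of which are adjacent exactly when they are
consecutive. It comes with a direction of traversal, and $Z^{-1}$ denotes the
reversed cycle. Splitting cycles along chords shows the following. If $f$ is an
antisymmetric integer function on ordered pairs of adjacent vertices whose sum
along every chordless cycle is zero, then $f(u,v)=h_v-h_u$ for some integers
$h_u$.

\subsection{Derived categories and cluster categories}
Fix $d\geq2$. Let $\Hh$ be $\mod kQ$ or, when $d=2$, also the category
$\coh\XX$ of coherent sheaves on a weighted projective line. Up to derived
equivalence these are all connected hereditary categories with a tilting
object \cite{Ha2}. Let $\Dd$ be the bounded derived category of $\Hh$, let $n$
be the rank of its Grothendieck group and $\nu$ its Serre functor. We write
$\Hom^t(X,Y)=\Hom_\Dd(X,Y[t])$ and $\Hom^*=\bigoplus_t\Hom^t$. For
$F=\nu^{-1}[d]$, Serre duality reads
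\begin{equation}\label{eq:serre}
\Hom(FY,X)\simeq\dual\Hom^d(X,Y).
\end{equation}
The endomorphism algebras of the tilting complexes in $\Dd$ are the
\emph{piecewise hereditary algebras of type $\Hh$}. For $\Hh=\mod kQ$ they are
the iterated tilted algebras of type $Q$, see \cite[\S2.7]{BFPPT}.

The orbit category $\Cc_d=\Dd/F$ is Hom-finite. An object $T$ of $\Cc_d$ is
\emph{cluster-tilting} if it is a sum of $n$ pairwise non-isomorphic
indecomposables and $\Hom_{\Cc_d}(T,T[t])=0$ for $0<t<d$; see
\cite{BMRRT,ZZ,BKL} for equivalent definitions. For $d=2$ its endomorphism
algebra is \emph{cluster-tilted of type $\Hh$}.

We shall use \cite[Lemma~4.1, Cor.~4.2]{HR}. If $X,Y\in\Hh$ are indecomposable
and $\Ext^1(Y,X)=0$, then every non-zero map $X\ra Y$ is a monomorphism or an
epimorphism. Consequently the indecomposable summands of an object without
self-extensions have endomorphism ring $k$, and there is no cycle of non-zero
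non-isomorphisms between them.

\subsection{Silting objects}\label{sec:silting}
A basic object $T\in\Dd$ is \emph{silting} if $\thick T=\Dd$ and
$\Hom^t(T,T)=0$ for $t>0$. We recall the following from \cite{AI,KY}. Such an
object has $n$ indecomposable summands $T_1,\dots,T_n$. It defines a bounded
$t$-structure, whose aisle $\Dd^{\leq0}$ is the extension closure of the
categories $\add T[t]$ with $t\geq0$. The heart is identified with
$\mod\End_\Dd(T)$, and $\Hom^t(T,X)$ is then the $t$-th cohomology of $X$. The
simple objects $S_1,\dots,S_n$ of the heart are characterized by
\begin{equation}\label{eq:dual}
\Hom^t(T_i,S_j)=k\ \text{ if $i=j$ and $t=0$},\qquad
\Hom^t(T_i,S_j)=0\ \text{ otherwise}.
\end{equation}

Following \cite{HaI}, we call a silting object $T$ \emph{$d$-silting} if
$\Hom^t(\nu T,T)=0$ for $t>d$, that is, if $FT\in\Dd^{\leq0}$.

Every cluster-tilting object of $\Cc_d$ has a $d$-silting lift to $\Dd$.
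Indeed, for $\Hh=\mod kQ$ it lifts to a silting object $T$ whose summands lie
in $\Hh,\dots,\Hh[d-2]$ or in $\add kQ[d-1]$, see \cite[\S2]{BRT}. For
$\Hh=\coh\XX$ it lifts to a tilting sheaf $T$, see \cite[\S3]{BKL}. In both
cases the summands of $T$ and of $\nu T$ lie in $\Hh,\dots,\Hh[d-1]$, so
$\Hom^t(\nu T,T)=0$ for $t>d$.

\subsection{Coloured quivers and their cuts}
A \emph{coloured quiver} is a finite simple graph together with, for each
ordered pair $(u,v)$ of adjacent vertices, a multiplicity $m(u,v)=m(v,u)\geq1$
and a colour $c(u,v)\in\{0,\dots,d-1\}$, such that $c(u,v)+c(v,u)=d-1$; compare
\cite{BuT}. Its \emph{ordinary quiver} has $m(u,v)$ arrows $u\ra v$ whenever
$c(u,v)=0$.

A \emph{cut} is a set $\Delta$ of ordered pairs which contains exactly one of
$(u,v)$ and $(v,u)$ for each edge. The \emph{arrows of $\Delta$} are the arrows
$u\ra v$ of the ordinary quiver with $(u,v)\in\Delta$. For a chordless cycle
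$Z$, let $c(Z)$ be the sum of the colours of its steps, and let $p_\Delta(Z)$
be the number of its steps which belong to $\Delta$.

\begin{defn}[Balanced cut]\label{def:balanced}
The cut $\Delta$ is \emph{balanced} if for each chordless cycle $Z$
\begin{align*}
p_\Delta(Z)&=1 &&\text{if } c(Z)=d-2,\\
(d-1)\,p_\Delta(Z)&=c(Z) &&\text{if } c(Z)\neq d-2\text{ and }c(Z^{-1})\neq d-2.
\end{align*}
\end{defn}

Since $p_\Delta(Z)+p_\Delta(Z^{-1})$ is the length of $Z$, the number
$p_\Delta(Z)$ is the same for all balanced cuts.

For $d=2$ a coloured quiver amounts to a quiver without loops or $2$-cycles,
and a cut amounts to a set of arrows satisfying (B1). Then $c(Z)$ counts the
sides traversed against their arrows. If $f$ and $b$ are the numbers of cut
sides traversed forwards and backwards, then $p_\Delta(Z)=f+c(Z)-b$. So the two
conditions in Definition~\ref{def:balanced} become (B2) and (B3).

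\section{Chordless cycles in exceptional collections}

\subsection{Exceptional collections}
An object $X\in\Dd$ is \emph{exceptional} if $\Hom^*(X,X)=k$. Given finitely
many exceptional objects, we draw an \emph{edge} $X\ra Y$ between two different
ones if $\Hom^*(X,Y)\neq0$. They form an \emph{exceptional collection} if there
is no oriented cycle of edges. The following lemma is well known.

\begin{lem}\label{lem:one-degree}
If $X,Y$ are exceptional and $\Hom^*(Y,X)=0$, then $\Hom^*(X,Y)$ is non-zero in
at most one degree.
\end{lem}

\begin{proof}
After shifting we may assume $X,Y\in\Hh$. Let $f\colon X\ra Y$ be non-zero. If
$f$ is an epimorphism, then $\Ext^1(X,Y)$ is a quotient of $\Ext^1(X,X)=0$.
Otherwise $f$ is a monomorphism, and $\Ext^1(X,Y)$ is a quotient of
$\Ext^1(Y,Y)=0$.
\end{proof}

Thus each edge $X\ra Y$ of an exceptional collection has a \emph{degree}
$\delta(X,Y)$.

\subsection{The weight of a chordless cycle}
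We give an edge of degree $\delta$ the weight $\delta-1$ when it is traversed
forwards, and the weight $1-\delta$ when it is traversed backwards. For a
chordless cycle $Z$, let $w(Z)$ be the sum of the weights of its steps and
$p(Z)$ the number of its forward steps. Then $p(Z)\geq1$ and
$w(Z^{-1})=-w(Z)$. Shifting an object does not change $w(Z)$.

\begin{thm}\label{thm:weight}
Let $Z$ be a chordless cycle in an exceptional collection in $\Dd$. If
$p(Z)\geq2$, then $w(Z)\in\{-1,0\}$. Consequently, if $w(Z)>0$, then $p(Z)=1$
and $w(Z)=1$.
\end{thm}

\begin{proof}
We first describe a construction. Given an edge $X\ra Y$, shift $Y$ so that the
edge has degree $1$. A basis of $\Hom^1(X,Y)$ gives a triangle
\begin{equation}\label{eq:univ}
Y^r\ra E\ra X\ra Y^r[1]
\end{equation}
with $r\geq1$ and $\Hom^*(E,Y)=0$. Since also $\Hom^*(Y,X)=0$, we get
$\Hom^*(E,E)\simeq\Hom^*(E,X)\simeq\Hom^*(X,X)$. So $E$ is exceptional.

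We now use induction on the length $\ell$ of $Z$. If $\ell=3$, then $Z$ runs
forwards along edges $X\ra Y\ra U$ and returns along an edge $X\ra U$. Shift $Y$
and $U$ so that the first two edges have degree $1$, and let $\delta$ be the
degree of the third. Then $w(Z)=1-\delta$. From \eqref{eq:univ} we get
$\Hom^*(U,E)=0$ and exact sequences
$$
\Hom^{t-1}(Y,U)^r\ra\Hom^t(X,U)\ra\Hom^t(E,U)\ra\Hom^t(Y,U)^r\ra\Hom^{t+1}(X,U).
$$
If $\delta\neq2$, the two outer maps are zero for all $t$. Then $\Hom^*(E,U)$
is non-zero in the degrees $1$ and $\delta$, and Lemma~\ref{lem:one-degree}
gives $\delta=1$. Hence $w(Z)\in\{-1,0\}$.

Let $\ell\geq4$. If $p(Z)\geq3$, choose an edge $X\ra Y$ of $Z$ which is
traversed forwards. If $p(Z)=2$, there are at least two edges which are
traversed backwards, and we choose one of these. Form $E$ as above, so that the
chosen edge has weight $0$.

Since $Z$ is chordless and $\ell\geq4$, any other object $U$ on $Z$ is adjacent
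to at most one of $X$ and $Y$. By \eqref{eq:univ}, $U$ is adjacent to $E$
exactly when it is adjacent to $X$ or $Y$, and the edge keeps its direction and
its degree. Thus the objects on $Z$, with $E$ in place of $X$ and $Y$, form a
chordless cycle $Z'$ of length $\ell-1$ with $w(Z')=w(Z)$. It has at least two
forward steps and at least one backward step. In particular its objects form an
exceptional collection, and the induction hypothesis applies.

Finally, if $w(Z)>0$, then $p(Z)=1$ by what we have proved. Hence
$p(Z^{-1})\geq2$ and $-w(Z)\geq-1$.
\end{proof}

\subsection{Dual collections}
We record some standard facts in the form in which they are needed.

\begin{lem}\label{lem:dual}
Let $T_1,\dots,T_s$ be exceptional objects with $\Hom^*(T_j,T_i)=0$ for $j>i$.
Let $\mathcal T$ be the thick subcategory they generate, and suppose that
$S_1,\dots,S_s\in\mathcal T$ satisfy \eqref{eq:dual}.
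\begin{itemize}
\item[(a)] The cone of a non-zero map $T_j\ra S_j$ lies in
$\thick(T_i\mid i<j)$.
\item[(b)] The $S_j$ are exceptional, and $\Hom^*(S_i,S_j)=0$ for $i<j$.
\item[(c)] An object $X\in\mathcal T$ with $\Hom^*(X,S_l)=0$ lies in
$\thick(T_i\mid i\neq l)$.
\end{itemize}
\end{lem}

\begin{proof}
For $X\in\mathcal T$, the cone of $\Hom^*(T_s,X)\otimes T_s\ra X$ lies in
$\thick(T_i\mid i<s)$. Repeating this, we filter $X$ with factors
$V_i(X)\otimes T_i$, where the $V_i(X)$ are graded vector spaces. By
\eqref{eq:dual}, $\Hom^*(X,S_l)\simeq\dual V_l(X)$, which gives (c). For
$X=S_j$ the procedure gives $V_i(S_j)=0$ for $i>j$ and $V_j(S_j)=k$. This
proves (a) and (b).
\end{proof}

The lemma applies to any silting object $T$ and the simples of its heart.
Indeed, if $T_i\in\Hh[t]$ and $T_j\in\Hh[t']$ with $t'>t$, then
$\Hom^*(T_j,T_i)$ lives in positive degrees and so is zero. The summands lying
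in one $\Hh[t]$ are exceptional and can be ordered as required, by the result
of \cite{HR} recalled above. Hence both $(T_i)$ and $(S_i)$ are exceptional
collections.

\section{Lifts of cluster-tilting objects}

\subsection{The cut defined by a $d$-silting object}

\begin{lem}\label{lem:d-silting}
For a silting object $T$ the following are equivalent.
\begin{itemize}
\item[(a)] $T$ is $d$-silting.
\item[(b)] $F\Dd^{\leq0}\subseteq\Dd^{\leq0}$.
\item[(c)] $\Hom^t(S_i,S_j)=0$ for all $i,j$ and all $t>d$.
\end{itemize}
In particular, a tilting complex $T$ is $d$-silting if and only if
$\gldim\End_\Dd(T)\leq d$.
\end{lem}

\begin{proof}
The description of $\Dd^{\leq0}$ as an extension closure shows that (a) and (b)
are equivalent. By \eqref{eq:serre}, $FX\in\Dd^{\leq0}$ if and only if
$\Hom^t(S_i,X)=0$ for all $i$ and all $t>d$. Since $\Dd^{\leq0}$ is also the
extension closure of the $S_j[t]$ with $t\geq0$, (b) and (c) are equivalent.
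\end{proof}

Let $T$ be $d$-silting. We define a coloured quiver $\Qq(T)$ on the vertices
$1,\dots,n$ and a cut $\Delta(T)$ of it. For each edge $S_j\ra S_i$, whose
degree $\delta$ necessarily lies in $\{1,\dots,d\}$, we put
$$
(j,i)\in\Delta(T),\qquad m(j,i)=\dim\Hom^\delta(S_j,S_i),\qquad
c(j,i)=d-\delta,\qquad c(i,j)=\delta-1.
$$
The pairs in $\Delta(T)$ form no oriented cycle. The graph of $\Qq(T)$ is
connected, because $\Hh$ is connected and the $S_i$ generate $\Dd$.

\begin{prop}\label{prop:balanced}
The cut $\Delta(T)$ is balanced.
\end{prop}

\begin{proof}
A step $(u,v)$ has weight $d-1-c(u,v)$ if it belongs to $\Delta(T)$, and weight
$-c(u,v)$ otherwise. So for a chordless cycle $Z$ we have
$p_{\Delta(T)}(Z)=p(Z)$ and
$$
w(Z)=(d-1)\,p(Z)-c(Z).
$$
If $c(Z)=d-2$, then $w(Z)\geq1$, and $p(Z)=1$ by Theorem~\ref{thm:weight}.
Conversely, if $w(Z)>0$, that theorem gives $c(Z)=d-2$. Hence $w(Z)=0$ when
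neither $c(Z)$ nor $c(Z^{-1})$ equals $d-2$.
\end{proof}

The next result is known for tilting complexes, apart from its last assertion
\cite{Am,BFPPT,FPT}. For the fact that $d$-silting objects are cluster-tilting
see also \cite{HaI}. We include a proof of the whole statement.

\begin{prop}\label{prop:grading}
Let $T$ be $d$-silting. Then
\begin{equation}\label{eq:vanish}
\Hom^t(T,F^aT)=0\quad\text{if $a\geq0$ and $t>0$, or if $a<0$ and $t<d$.}
\end{equation}
The object $T$ is cluster-tilting in $\Cc_d$, and the quiver of
$C=\End_{\Cc_d}(T)$ is the ordinary quiver of $\Qq(T)$. For every presentation
of $C$, the quotient by the arrows of $\Delta(T)$ is $\End_\Dd(T)$.
\end{prop}

\begin{proof}
The first case of \eqref{eq:vanish} follows from
Lemma~\ref{lem:d-silting}(b). The second follows from the first, since
$\Hom^t(T,F^aT)\simeq\dual\Hom^{d-t}(T,F^{-a-1}T)$ by \eqref{eq:serre}. Hence
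the $T_i$ remain non-isomorphic in $\Cc_d$ and $T$ is cluster-tilting. Also
$C=\bigoplus_{a\geq0}C_a$, where $C_a=\Hom(T,F^aT)$.

The cone of a right $\add T$-approximation $T'\ra FT$ lies in $\Dd^{\leq-1}$,
and so do its images under $F^a$ for $a\geq0$. Thus every map
$T\ra F^{a+1}T$ factors through $F^aT'$, and $C$ is generated by $C_0$ and
$C_1$. With $J=\rad C_0$ we obtain
$$
\rad C/\rad^2C=J/J^2\oplus C_1/(JC_1+C_1J).
$$
The first summand gives $\dim\Hom^1(S_j,S_i)$ arrows $i\ra j$. For the second,
note that $e_i(C_1/C_1J)e_j$ is the $j$-th component of the top of the module
$\Hom(T,FT_i)$. As $FT_i\in\Dd^{\leq0}$, this component is
$$
\dual\Hom(FT_i,S_j)\simeq\Hom^d(S_j,T_i),
$$
naturally in $T_i\in\add T$. The functor $\Hom^d(S_j,-)$ vanishes on
$\Dd^{\leq-1}$. So on $\Dd^{\leq0}$ it depends only on the cohomology in degree
zero, and it is right exact on the heart. Applying it to a projective
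presentation of $S_i$, we see that factoring out the radical maps into $T_i$
leaves $\Hom^d(S_j,S_i)$. Hence the second summand gives
$\dim\Hom^d(S_j,S_i)$ arrows $j\ra i$.

So the quiver of $C$ is as claimed. In a homogeneous presentation the arrows of
$\Delta(T)$ are those of degree one, and they generate the ideal $C_{\geq1}$.

Now take any presentation, and let $j\ra i$ be an arrow of $\Delta(T)$. Every
path from $j$ to $i$ contains an arrow of $\Delta(T)$. Otherwise its reversed
steps, together with $(j,i)$, would form an oriented cycle of pairs in
$\Delta(T)$. Therefore the ideal generated by the arrows of $\Delta(T)$ is the
one generated by the corresponding spaces $e_iCe_j$. Complete sets of primitive
orthogonal idempotents being conjugate, this ideal does not depend on the
presentation.
\end{proof}

\subsection{Rolling at one vertex}

\begin{lem}\label{lem:roll}
Let $T$ be $d$-silting, and let $i$ be a vertex at which no pair of $\Delta(T)$
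ends. Then
$$
\rho_i(T)=F^{-1}T_i\oplus\bigoplus\nolimits_{j\neq i}T_j
$$
is $d$-silting and $\Qq(\rho_i(T))=\Qq(T)$. The cut $\Delta(\rho_i(T))$ is
obtained from $\Delta(T)$ by reversing all pairs which start at $i$.
\end{lem}

\begin{proof}
By hypothesis $\Hom^*(S_j,S_i)=0$ for $j\neq i$. By Serre duality there is a
non-zero map $S_i\ra\nu T_i$, and it becomes invertible under
$\Hom^*(S_j,-)$ for every $j$. So $\nu T_i\simeq S_i$ and
$F^{-1}T_i\simeq S_i[-d]$.

For $j\neq i$ we have $\Hom^*(T_j,S_i)=0$, and $\Hom^t(S_i[-d],T_j)=0$ for
$t>0$ since $T$ is $d$-silting. Moreover, by Lemma~\ref{lem:dual}(a), $T_i$
lies in the thick subcategory generated by $S_i$ and the other $T_j$. Hence
$\rho_i(T)$ is silting.

Put $S_i'=S_i[-d]$, and for $j\neq i$ define $S_j'$ by the triangle
$$
\Hom^*(S_i,S_j)\otimes S_i\ra S_j\ra S_j'\ra\Hom^*(S_i,S_j)\otimes S_i[1].
$$
Then $\Hom^*(S_i,S_j')=0$. The objects $S'_1,\dots,S'_n$ satisfy
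\eqref{eq:dual} with respect to $\rho_i(T)$, so they are the simples of its
heart. For $j,l\neq i$ we get
$$
\Hom^*(S_j',S_l')\simeq\Hom^*(S_j,S_l')\simeq\Hom^*(S_j,S_l),\qquad
\Hom^{d+1-t}(S_j',S_i')\simeq\dual\Hom^t(S_i,S_j).
$$
Thus an edge $S_i\ra S_j$ of degree $\delta$ is replaced by an edge
$S_j'\ra S_i'$ of degree $d+1-\delta$ and the same multiplicity, and nothing
else changes. The colours $c(i,j)=d-\delta$ and $c(j,i)=\delta-1$ are
preserved. All degrees are at most $d$, so $\rho_i(T)$ is $d$-silting by
Lemma~\ref{lem:d-silting}.
\end{proof}

For a cut $\Delta$ let $\chi_\Delta$ be its characteristic function. Given
integers $h=(h_u)$, write $\partial h(u,v)=h_v-h_u$. If $\varepsilon_i$ is the
characteristic function of the vertex $i$, the last assertion of the lemma
says that
\begin{equation}\label{eq:push}
\chi_{\Delta(\rho_i(T))}=\chi_{\Delta(T)}+\partial\varepsilon_i .
\end{equation}

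\subsection{Lifts and balanced cuts}

\begin{thm}\label{thm:lifts}
All $d$-silting lifts $T$ of a given cluster-tilting object of $\Cc_d$ have the
same coloured quiver $\Qq$. The assignment $T\mapsto\Delta(T)$ induces a
bijection between these lifts, up to powers of $F$, and the balanced cuts of
$\Qq$.
\end{thm}

\begin{proof}
By Section~\ref{sec:silting} there is a $d$-silting lift $T$. Any other one has
the form $T'=\bigoplus T_i'$ with $T_i'=F^{-h_i}T_i$. We claim that
\begin{equation}\label{eq:claim}
\Qq(T')=\Qq(T)\quad\text{and}\quad
\chi_{\Delta(T')}=\chi_{\Delta(T)}+\partial h .
\end{equation}
Applying a power of $F$ we may assume $\min h_i=0$, and we use induction on
$\sum h_i$. Suppose $h\neq0$, and let $M$ be the set on which $h$ is maximal.
For $i\in M$ and $j\notin M$ the space
$$
\Hom^t(T_i,T_j)\simeq\Hom^t(T_i',F^{h_j-h_i}T_j')
$$
vanishes for $t>0$ because $T$ is silting, and for $t\leq0$ by
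\eqref{eq:vanish} applied to $T'$. As $(T_i)$ is an exceptional collection,
there is therefore $i\in M$ with $\Hom^*(T_i,T_j)=0$ for all $j\neq i$. Then
$\nu T_i\simeq S_i$ by \eqref{eq:dual}, and so
$\Hom^*(S_j,S_i)\simeq\dual\Hom^*(T_i,S_j)=0$ for $j\neq i$. By
Lemma~\ref{lem:roll} we may replace $T$ by $\rho_i(T)$, which replaces $h$ by
$h-\varepsilon_i$. The claim follows from \eqref{eq:push} and the induction
hypothesis.

The assignment takes values in the balanced cuts by
Proposition~\ref{prop:balanced}. It is injective by \eqref{eq:claim}, since
$\Qq$ is connected.

Let $\Delta$ be any balanced cut. The function
$\chi_\Delta-\chi_{\Delta(T)}$ is antisymmetric, and its sum along each
chordless cycle is zero because both cuts are balanced. Hence it equals
$\partial h$ for some $h$ with $\min h_i=0$. We again use induction on
$\sum h_i$; if $h=0$, then $\Delta=\Delta(T)$. Otherwise define $M$ as before.
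For $(u,v)\in\Delta(T)$ we have $h_v-h_u=\chi_\Delta(u,v)-1\leq0$. So a pair of
$\Delta(T)$ which ends in $M$ also starts in $M$. Since these pairs form no
oriented cycle, there is $i\in M$ at which none of them ends. By
\eqref{eq:push}, replacing $T$ by $\rho_i(T)$ replaces $h$ by
$h-\varepsilon_i$. This proves surjectivity.
\end{proof}

We call $\Qq$ the \emph{coloured quiver} of the cluster-tilting object. By
King and Qiu \cite{KQ}, for $\Hh=\mod kQ$ it is the coloured quiver of Buan and
Thomas \cite{BuT}, up to conventions of orientation. It can thus be computed
from $Q$ by coloured mutation. This fact is not used below.

\section{Global dimension at most two}

In this section $d=2$.

\subsection{Positive cuts}

\begin{prop}\label{prop:positive}
Let $T$ be $2$-silting, $\Delta=\Delta(T)$ and $B=\End_\Dd(T)$. The following
are equivalent.
\begin{itemize}
\item[(a)] $T$ is a tilting complex.
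\item[(b)] $\Delta$ is positive.
\item[(c)] $\gldim B\leq2$, and a minimal system of relations for $B$ has as
many elements as $\Delta$ has arrows.
\end{itemize}
In this case $(\widetilde Q_B,\Delta_B)$ is the quiver of $\End_{\Cc_2}(T)$
with the cut $\Delta$, and $E_\Delta^{-1}$ is the Cartan matrix
$(\dim e_jBe_i)_{i,j}$.
\end{prop}

\begin{proof}
By the definition of $\Delta(T)$ we have $a_{ij}=\dim\Hom^1(S_j,S_i)$ and
$r_{ij}=\dim\Hom^2(S_j,S_i)$. So $(E_\Delta)_{ij}=\gen{S_j,S_i}$, where
$\gen{-,-}$ is the Euler form of $\Dd$. By \eqref{eq:dual},
$[T_j]=\sum_i\gen{T_i,T_j}[S_i]$ in the Grothendieck group. Pairing this with
the simples gives
\begin{equation}\label{eq:euler}
(E_\Delta^{-1})_{ij}=\gen{T_i,T_j}.
\end{equation}

If (a) holds, then $\Ext^t_B(S_j,S_i)\simeq\Hom^t(S_j,S_i)$ for all $t$. This
gives (c) and the final assertions.

Assume (c). As for the heart of any $t$-structure, the canonical maps
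$\Ext^t_B(S_j,S_i)\ra\Hom^t(S_j,S_i)$ are bijective for $t=1$ and injective for
$t=2$. By the count in (c) they are bijective for $t=2$ as well. Since
$\gldim B\leq2$, the matrix $E_\Delta$ is then the inverse of the Cartan matrix
of $B$, and (b) follows.

Assume (b). By Lemma~\ref{lem:one-degree} each $\Hom^*(T_i,T_j)$ is
concentrated in one degree. If it is non-zero, this degree is even by
\eqref{eq:euler}. Hence $\Hom^{-1}(T,T)=0$, and there is a truncation triangle
$$
X\ra T_j\ra P\ra X[1]
$$
with $P\neq0$ in the heart and $X\in\Dd^{\leq-2}$. By
Lemma~\ref{lem:d-silting}(c) we have $\Hom(P,X[1])=0$. So the triangle splits,
and $X=0$ because $T_j$ is indecomposable. Thus $T$ lies in the heart and
$\Hom^t(T,T)=0$ for $t<0$.
\end{proof}

\subsection{Main result on cuts}
We now prove Theorem~\ref{thm:cut} in the following form, which includes
weighted projective lines.

\begin{thm}\label{thm:cut-general}
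An algebra $B$ is piecewise hereditary of type $\Hh$ with $\gldim B\leq2$ if
and only if it is the quotient of a cluster-tilted algebra of type $\Hh$ by a
positive balanced cut.
\end{thm}

\begin{proof}
Let $B=\End_\Dd(T)$ for a tilting complex $T$, with $\gldim B\leq2$. Then $T$
is $2$-silting. By Proposition~\ref{prop:grading}, $B$ is the quotient of the
cluster-tilted algebra $\End_{\Cc_2}(T)$ by $\Delta(T)$. This cut is balanced by
Proposition~\ref{prop:balanced} and positive by
Proposition~\ref{prop:positive}.

Conversely, let $C$ be the endomorphism algebra of a cluster-tilting object,
and let $\Delta$ be a positive balanced cut of its quiver. By
Theorem~\ref{thm:lifts} the object has a $2$-silting lift $T$ with
$\Delta(T)=\Delta$. Then $C/\gen\Delta\simeq\End_\Dd(T)$ by
Proposition~\ref{prop:grading}. By Proposition~\ref{prop:positive}, $T$ is a
tilting complex and $\gldim\End_\Dd(T)\leq2$.
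\end{proof}

\begin{cor}\label{cor:question}
Every piecewise hereditary algebra $B$ with $\gldim B\leq2$ is the quotient of
$\Rr(B)$ by the admissible cut $\Delta_B$.
\end{cor}

\begin{proof}
We may assume that $B$ is connected. In the notation of
Proposition~\ref{prop:grading} we have $C_1\simeq\Ext^2_B(\dual B,B)$, so
$\Rr(B)=C/C_{\geq2}$. This algebra has the quiver of $C$, and its quotient by
$\Delta_B$ is $B$. The oriented chordless cycles of \cite{BFPPT} are ours with
all sides simple, so $\Delta_B$ is admissible by (B2).
\end{proof}

\begin{remark}
In Dynkin type there are no multiple arrows and all chordless cycles are
oriented, so the balanced cuts are the admissible ones. If, as is implicit in
\cite{BFPPT}, every arrow of the cut lies on an oriented cycle, then these
arrows correspond bijectively to the relations of the quotient
\cite[Rem.~4.17]{BFPPT}. By Proposition~\ref{prop:positive}, positivity then
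means that the quotient has global dimension at most two. We recover
\cite[Thm.~1.3]{BFPPT}.
\end{remark}

\begin{exmp}
Suppose that the quiver of a cluster-tilted algebra is an oriented triangle
with $x$ arrows $1\ra2$, $y$ arrows $2\ra3$ and $z$ arrows $3\ra1$. The
balanced cuts are its three sides. For the third side, the only entry of
$E_\Delta^{-1}$ which can be negative is $xy-z$. So this cut is positive if and
only if $z\leq xy$.

For $(x,y,z)=(1,1,2)$, which is of type $\widetilde{\mathbb A}_2$, the quotient
is $1\ra2\ra3$ with zero composition. It has global dimension two, but its type
is $\mathbb A_3$. Thus positivity cannot be replaced by a bound on the global
dimension of the quotient. The admissible cut in \cite[Rem.~4.21]{BFPPT}, whose
quotient is not iterated tilted of any type, violates (B3).
\end{exmp}

\subsection{Recognition by Hochschild cohomology}
The following lemma is an instance of the classical principle that the
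vanishing of $\HH^2$ makes an orbit open.

\begin{lem}\label{lem:rigid}
Let $B$ and $B'$ be algebras of global dimension at most two with the same
acyclic quiver $\Gamma$. Suppose that, for all $i$ and $j$, both have the same
number $r_{ij}$ of relations from $i$ to $j$ in a minimal system. If
$\HH^2(B)=0=\HH^2(B')$, then $B\simeq B'$.
\end{lem}

\begin{proof}
Put $A=k\Gamma$, which is finite-dimensional, and write $B=A/I$. Consider the
vector space and the projective $A$-bimodule
$$
V=\bigoplus\nolimits_{i,j}(e_jAe_i)^{r_{ij}},\qquad
P=\bigoplus\nolimits_{i,j}(Ae_j\otimes_ke_iA)^{r_{ij}},
$$
and let $(x_s)$ be the canonical generators of $P$. A minimal system of
relations for $B$ is a point $(\sigma(x_s))_s$ of $V$, where
$\sigma\colon P\ra A$ is a bimodule map with image $I$.

Let $G$ be the group of algebra automorphisms of $A$ which fix the vertices,
and let $U$ be the group of bimodule automorphisms of $P$. Both are open
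subsets of affine spaces. Define
$$
\psi\colon G\times U\ra V,\qquad(g,u)\mapsto(g\sigma u(x_s))_s .
$$
The entries of $\psi(g,u)$ generate the ideal $g(I)$, so they present an
algebra isomorphic to $B$.

The differential of $\psi$ at $(1,1)$ sends $(\theta,v)$ to
$(\theta\sigma(x_s)+\sigma v(x_s))_s$. Here $\theta$ is a derivation of $A$
which kills the vertices and $v$ is an endomorphism of $P$. As $P$ is
projective, the second terms fill the subspace
$\bigoplus(e_jIe_i)^{r_{ij}}$. Hence the cokernel of the differential is
\begin{equation}\label{eq:coker}
\Bigl(\bigoplus\nolimits_{i,j}(e_jBe_i)^{r_{ij}}\Bigr)\Big/
\bigl\{(\theta\sigma(x_s)+I)_s\bigr\}_\theta .
\end{equation}

On the other hand there is the standard exact sequence of $B$-bimodules
$$
0\ra I/I^2\ra B\otimes k\Gamma_1\otimes B\ra B\otimes B\ra B\ra0,
$$
with tensor products over $k\Gamma_0$, see \cite{BK}. The projective dimension
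of the bimodule $B$ equals $\gldim B\leq2$ by \cite[Lemma~1.5]{Ha1}. So $I/I^2$
is projective, and therefore isomorphic to $B\otimes_AP\otimes_AB$ via
$\sigma$. Computing $\HH^2(B)$ from this resolution gives exactly
\eqref{eq:coker}.

Thus the differential is surjective, and the image of $\psi$ contains a
non-empty open subset of $V$. The same holds for $B'$. Since $V$ is
irreducible, the two images meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
We use that the quivers of the cluster-tilted algebras of type $Q$ are
precisely the quivers in the mutation class of $Q$, see \cite{BMR}. We also use
that $\HH^2$ is a derived invariant \cite{Ri} which vanishes for $kQ$
\cite{Ha1}.

Let $B$ be iterated tilted of type $Q$ with $\gldim B\leq2$. Then (iii) holds,
and (i) and (ii) follow from Propositions~\ref{prop:balanced}
and~\ref{prop:positive}.

Conversely assume (i), (ii) and (iii). By (i), $\widetilde Q_B$ is the quiver of
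a cluster-tilted algebra of type $Q$. By (ii) and Theorem~\ref{thm:lifts},
$\Delta_B=\Delta(T)$ for a $2$-silting lift $T$ of the corresponding
cluster-tilting object. In particular the quiver of $B$ is acyclic. Since
$\gldim B\leq2$, the matrix $E_{\Delta_B}$ is the inverse of the Cartan matrix
of $B$. So $\Delta_B$ is positive. By Proposition~\ref{prop:positive}, the
algebra $B'=\End_\Dd(T)$ is iterated tilted of type $Q$, has global dimension
at most two, and has the same quiver and numbers of relations as $B$. As
$\HH^2(B')=0$, Lemma~\ref{lem:rigid} gives $B\simeq B'$.

Finally, $B\mapsto(\widetilde Q_B,\Delta_B)$ is injective on isomorphism
classes by Lemma~\ref{lem:rigid}. Its image is the stated set of pairs by
Theorem~\ref{thm:lifts} and Proposition~\ref{prop:positive}.
\end{proof}

\begin{exmp}
Neither (ii) nor (iii) can be omitted, even in Dynkin type.

(a) Let $B$ have arrows $1\ra2\ra3\ra4\ra5$ and $1\ra5$, with the paths
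$1\ra2\ra3$ and $3\ra4\ra5$ equal to zero; this is the algebra of
\cite[Rem.~4.14]{BFPPT}. Then $\gldim B=2$, and $\HH^2(B)=0$ by
\eqref{eq:coker}. Mutation at $2$ and $4$ turns $\widetilde Q_B$ into an
oriented pentagon, which is of type $\mathbb D_5$. However, the cycle
$1\ra5\ra3\ra1$ has two sides in $\Delta_B$.

(b) Let $B$ be the square $1\ra2\ra4$, $1\ra3\ra4$ with exactly one of its two
paths of length two equal to zero. Then $\gldim B=2$, the quiver
$\widetilde Q_B$ is of type $\mathbb D_4$, and $\Delta_B$ is balanced. However,
$\HH^2(B)=k$ by \eqref{eq:coker}.
\end{exmp}

\section{Arbitrary global dimension}

Now let $d\geq2$ be arbitrary and $\Hh=\mod kQ$.

\subsection{Flat cuts}
For $d>2$ the sign of an Euler characteristic no longer tells whether a lift is
a tilting complex, so we keep track of the degrees themselves.

Let $\Delta$ be a balanced cut of the coloured quiver of a cluster-tilting
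object. For each $(j,i)\in\Delta$ draw $m(j,i)$ edges $j\ra i$ of degree
$d-c(j,i)$. To \emph{eliminate} a vertex $l$ from such a graph, proceed as
follows.
\begin{itemize}
\item[(1)] For each pair of edges $j\ra l\ra i$, of degrees $\delta_1$ and
$\delta_2$, add an edge $j\ra i$ of degree $\delta_1+\delta_2-1$.
\item[(2)] As long as there are two parallel edges of different degrees, delete
both.
\item[(3)] Delete $l$ and the edges incident to it.
\end{itemize}

\begin{defn}[Flat cut]\label{def:flat}
The cut $\Delta$ is \emph{flat} if, for any two vertices, the elimination of
all other vertices leaves no edge of degree different from $1$.
\end{defn}

The next result shows in particular that the order of elimination is
irrelevant.

\begin{prop}\label{prop:flat}
Let $T$ be $d$-silting, numbered as in Lemma~\ref{lem:dual}, and let $i<j$.
After eliminating all other vertices from the graph of $\Delta(T)$, there is no
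edge $i\ra j$, and there are $\dim\Hom^{1-\delta}(T_i,T_j)$ edges $j\ra i$ of
degree $\delta$. Hence $T$ is a tilting complex if and only if $\Delta(T)$ is
flat.
\end{prop}

\begin{proof}
We show by induction that, when the set $K$ of vertices remains, there are
objects $S_u\in\thick(T_v\mid v\in K)$, for $u\in K$, with two properties.
They satisfy \eqref{eq:dual} for indices in $K$, and for $u\neq v$ the number
of edges $u\ra v$ of degree $\delta$ is $\dim\Hom^\delta(S_u,S_v)$. At the start
the simples of the heart have these properties.

To eliminate $l\in K$, define $S_u'$ for $u\in K\setminus\{l\}$ by the triangle
$$
S_u'\ra S_u\ra\dual\Hom^*(S_u,S_l)\otimes S_l\ra S_u'[1].
$$
Then $\Hom^*(S_u',S_l)=0$, so $S_u'\in\thick(T_v\mid v\in K\setminus\{l\})$ by
Lemma~\ref{lem:dual}(c). The $S'_u$ satisfy \eqref{eq:dual} for indices in
$K\setminus\{l\}$, and hence form an exceptional collection by
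Lemma~\ref{lem:dual}(b).

For $u\neq v$ we have $\Hom^*(S_u',S_v')\simeq\Hom^*(S_u',S_v)$. With
$W=\Hom^*(S_u,S_l)\otimes\Hom^*(S_l,S_v)$ we therefore get a long exact sequence
$$
\cdots\ra W^t\ra\Hom^t(S_u,S_v)\ra\Hom^t(S_u',S_v')\ra W^{t+1}\ra\cdots .
$$
The space $W$ accounts for the edges added in step (1). Each of $W$,
$\Hom^*(S_u,S_v)$ and $\Hom^*(S_u',S_v')$ is concentrated in one degree, by
Lemma~\ref{lem:one-degree}. Suppose that the first two are non-zero, in degrees
$\delta'$ and $\delta$. Then either $\delta=\delta'-1$ and the dimensions add,
or $\delta=\delta'$ and the map $W^\delta\ra\Hom^\delta(S_u,S_v)$ is injective
or surjective. In both cases, and also when one of the two spaces is zero, the
result is the one prescribed by step (2). This completes the induction.

For $K=\{i,j\}$, Lemma~\ref{lem:dual} gives $\Hom^*(S_i,S_j)=0$,
$S_i\simeq T_i$ and a triangle $V\otimes T_i\ra T_j\ra S_j\ra V\otimes T_i[1]$,
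where $V$ is a graded vector space. Applying $\Hom^*(T_i,-)$ shows
$V\simeq\Hom^*(T_i,T_j)$. Applying $\Hom^*(-,S_i)$ shows
$\Hom^\delta(S_j,S_i)\simeq\dual(V^{1-\delta})$.
\end{proof}

By Propositions~\ref{prop:positive} and~\ref{prop:flat}, for $d=2$ a balanced
cut is flat exactly when it is positive.

\subsection{Main result in arbitrary global dimension}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $B=\End_\Dd(T)$ for a tilting complex $T$, with $\gldim B\leq d$. Then $T$
is $d$-silting by Lemma~\ref{lem:d-silting}. By
Proposition~\ref{prop:grading} it is cluster-tilting in $\Cc_d$, and $B$ is the
quotient of $\End_{\Cc_d}(T)$ by the arrows of $\Delta(T)$. This cut is
balanced by Proposition~\ref{prop:balanced} and flat by
Proposition~\ref{prop:flat}.

Conversely, let $\Delta$ be a flat balanced cut of the coloured quiver of a
cluster-tilting object. By Theorem~\ref{thm:lifts}, $\Delta=\Delta(T)$ for a
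$d$-silting lift $T$, and $T$ is a tilting complex by
Proposition~\ref{prop:flat}. The quotient by $\Delta$ is $\End_\Dd(T)$ by
Proposition~\ref{prop:grading}. It is therefore iterated tilted of type $Q$,
and its global dimension is at most $d$ by Lemma~\ref{lem:d-silting}.
\end{proof}

\begin{remark}
Unlike Theorem~\ref{thm:cut}, Theorem~\ref{thm:recognition} is not extended
here to higher global dimension. The proof of Lemma~\ref{lem:rigid} uses that
the systems of relations range over an affine space. In higher global dimension
the prescribed syzygies impose equations on them, and we do not know whether
the vanishing of $\HH^2$ still suffices.
\end{remark}

\end{document}
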